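\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{step}{Step}

\newcommand{\ra}{\rightarrow}
\newcommand{\Ra}{\Rightarrow}

\begin{document}

\title{A short proof of the structure theorem for $U_5$-free tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T_n$ be the circular tournament on an odd number $n$ of vertices, and let $U_5$ be obtained from $T_5$ by reversing an edge between two consecutive vertices. Liu proved that the prime $U_5$-free tournaments are the tournaments $T_n$ and the prime tournaments whose vertices split into three sets, any two of which have a transitive union. We give a short proof of this theorem, with no induction on prime subtournaments. We order the vertices by inclusion of their out-neighborhoods and show that, apart from the tournaments $T_n$, this order has no antichain of size four. The three sets are then the chains given by Dilworth's theorem, which is the only result we quote.
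\end{abstract}

\section{Introduction}

A \emph{tournament} $G$ is an orientation of a finite complete graph, with vertex set $V(G)$. If $u \ra v$ is an edge, then $v$ is a \emph{successor} of $u$ and $u$ is a \emph{predecessor} of $v$. The set of successors of $u$ is denoted $A(u)$. The notation $X \Ra Y$ says that $x \ra y$ whenever $x \in X$ and $y \in Y$; we drop the braces around singletons. A \emph{cyclic triangle} consists of three vertices with $a \ra b \ra c \ra a$. A set of vertices is \emph{transitive} if it includes no cyclic triangle, or equivalently, if it can be ordered so that all its edges point forward. We say that $G$ \emph{contains} a tournament $H$ if some set of vertices of $G$ induces a copy of $H$, and that $G$ is \emph{$H$-free} if none does.

A vertex $u \notin X$ is \emph{mixed} on a set $X \subseteq V(G)$ if it has both a predecessor and a successor in $X$. The set $X$ is \emph{homogeneous} if no vertex outside it is mixed on it. We call $G$ \emph{prime} if it has no homogeneous set $X$ with $1 < |X| < |V(G)|$.

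For odd $n \ge 1$, the tournament $T_n$ has vertices $v_i$ indexed modulo $n$, and the successors of $v_i$ are $v_{i+1}, \dots, v_{i+(n-1)/2}$. Reversing the edge $v_1 \ra v_2$ of $T_5$ gives the tournament $U_5$. Our aim is to give a simpler proof of the following theorem, in which the parts of a partition may be empty.

\begin{thm}[Liu \cite{Liu}]\label{main}
For a prime tournament $G$, the following are equivalent.
\begin{enumerate}
\item[(a)] $G$ is $U_5$-free.
\item[(b)] $G$ is isomorphic to $T_n$ for an odd $n \ge 1$, or there is a partition $V(G) = X \cup Y \cup Z$ for which $X \cup Y$, $Y \cup Z$, and $Z \cup X$ are all transitive.
\end{enumerate}
\end{thm}

The main idea is to read the partition in (b) as a partition into chains. The \emph{covering order} of $G$ is defined by $u \succeq v$ if $A(u) \supseteq A(v)$. This is a partial order, since distinct vertices of a tournament have distinct sets of successors. Two vertices are incomparable exactly when they lie in a common cyclic triangle. By Dilworth's theorem, we therefore do not need to construct the partition. We only need to rule out four vertices that pairwise lie in cyclic triangles.

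Section~\ref{prime} recalls earlier work and deals with prime tournaments that contain $T_5$. Section~\ref{examples}, on which nothing else depends, illustrates the covering order. Section~\ref{prelim} collects the facts needed when $T_5$ is absent, and Section~\ref{proof} proves Theorem~\ref{main}.

\section{Prime tournaments}\label{prime}

The proof in \cite{Liu} rests on the theorem of Schmerl and Trotter \cite{ST} that, outside three infinite families, a prime tournament with at least six vertices has a vertex whose deletion leaves it prime. A strengthening of that theorem from \cite{Various} handles tournaments containing $T_5$. For the others, Liu deletes a vertex, partitions the rest by induction, and finds a place for the deleted vertex by following it along a sequence of cyclic triangles. Theorem~\ref{main} has since been applied in \cite{AC,SX}, and we know of no other proof of it.

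We keep Liu's division according to whether $G$ contains $T_5$, but we use neither \cite{ST} nor \cite{Various}. Both cases will follow from one observation about five vertices, a variant of \cite[Proposition~4.3]{Liu}.

\begin{defn}
A \emph{pentagon} is a sequence $H = (v_0,\dots,v_4)$ of distinct vertices with $v_i \Ra \{v_{i+1},v_{i+2}\}$ for all $i$, indices being taken modulo $5$. Its \emph{sides} are the edges $v_i \ra v_{i+1}$. A vertex $u$ is a \emph{clone} of $v_i$ in $H$ if
\[
\{v_{i-2},v_{i-1}\} \Ra u \Ra \{v_{i+1},v_{i+2}\}.
\]
\end{defn}

We also write $H$ for the set of its five vertices. A pentagon induces $T_5$, and reversing any one of its sides gives $U_5$. A clone of $v_i$ either is $v_i$ or lies outside $H$, and substituting it for $v_i$ again gives a pentagon.

\begin{prop}\label{five}
In a $U_5$-free tournament, suppose that
\[
y \ra z, \qquad z \Ra \{x,x'\} \Ra y, \qquad x \ra x' \ra w \ra x.
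\]
Then either $z \ra w \ra y$, or $(x,x',y,w,z)$ is a pentagon.
\end{prop}

\begin{proof}
The five vertices are distinct, since $w$ is mixed on $\{x,x'\}$ while $y$ and $z$ are not. The eight given edges are the edges required for $(x,x',y,w,z)$ to be a pentagon, other than the sides $y \ra w$ and $w \ra z$. If exactly one of these two sides were reversed, we would have a copy of $U_5$. So both are reversed or neither is.
\end{proof}

The next fact is implicit in the analysis of six-vertex tournaments in \cite{BB,Liu}.

\begin{prop}\label{clone}
In a $U_5$-free tournament, a vertex $u$ that is mixed on a pentagon $H = (v_0,\dots,v_4)$ is a clone of a vertex of $H$.
\end{prop}

\begin{proof}
Suppose $u$ is not a clone. If $v_{i+1} \ra u \ra v_i$, apply Proposition~\ref{five} with $(x,x',y,w,z) = (v_i,v_{i+1},v_{i+2},u,v_{i-1})$. The second outcome would make $u$ a clone of $v_{i+3}$. Hence
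\begin{equation}\label{rule}
v_{i+1} \ra u \ra v_i \quad\text{implies}\quad v_{i-1} \ra u \ra v_{i+2}.
\end{equation}
Since $u$ is mixed on $H$, we may rotate the indices so that $v_1 \ra u \ra v_0$, and then $v_4 \ra u \ra v_2$. If $v_3 \ra u$, then \eqref{rule} with $i=2$ gives $u \ra v_4$. If $u \ra v_3$, then \eqref{rule} with $i=3$ gives $v_2 \ra u$. Both are contradictions.
\end{proof}

We now give a direct proof of the part of a theorem of Belkhechine and Boudabbous that we need. The device of exchanging a vertex for its clone also appears in their argument. Claim~\ref{circle} below is known as well (see \cite{GI,LR} for the version that also assumes transitive sets of predecessors, and the discussion in \cite{KLRSS}); we prove it for completeness.

\begin{thm}[Belkhechine and Boudabbous \cite{BB}]\label{T5}
A prime $U_5$-free tournament $G$ that contains $T_5$ is isomorphic to $T_n$ for some odd $n$.
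\end{thm}

\begin{proof}
We use primeness three times: to place each vertex in a pentagon, to place each pair of vertices in a pentagon, and to find the circular order.

\begin{claim}\label{one}
For every pentagon $H$, every vertex of $G$ is a clone of a vertex of $H$.
\end{claim}

Let $N \supseteq H$ be the set of clones of vertices of $H$, and let $w \notin N$. By Proposition~\ref{clone}, either $w \Ra H$ or $H \Ra w$. Suppose $w \Ra H$. Given $u \in N$, substitute $u$ into $H$ to get a pentagon $H'$. Then $w$ has at least four successors in $H'$, whereas a clone has at most three. By Proposition~\ref{clone}, $w$ is not mixed on $H'$, so $w \ra u$. Thus $w \Ra N$. In the same way, $H \Ra w$ implies $N \Ra w$. So $N$ is homogeneous, and $N = V(G)$.

\begin{claim}\label{two}
Any two vertices lie in a common pentagon.
\end{claim}

Fix a vertex $a$, and let $R$ be the set of vertices other than $a$ that share a pentagon with $a$. Since $G$ has a pentagon, Claim~\ref{one} shows that $a$ lies in one, so $R \neq \varnothing$. Take $b \notin R \cup \{a\}$ and $c \in R$, and a pentagon $H$ containing $a$ and $c$. By Claim~\ref{one}, $b$ is a clone of a vertex of $H$. That vertex is $a$, since otherwise substitution would give a pentagon containing $a$ and $b$. Hence $b \ra c$ if and only if $a \ra c$. So $V(G) \setminus R$ is homogeneous, and it must equal $\{a\}$.

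\begin{claim}\label{three}
For every vertex $v$, the set $A(v)$ is transitive.
\end{claim}

Suppose $a \ra b \ra c \ra a$ in $A(v)$. Take a pentagon containing $a$ and $b$. By Claim~\ref{one}, $c$ is a clone of one of its vertices. This vertex is not $a$, as $a \ra b \ra c$, and is not $b$, as $c \ra a \ra b$. Substitution thus gives a pentagon $(v_0,\dots,v_4)$ containing $a$, $b$, and $c$. But $v$ is a clone of some $v_i$, so its successors in this pentagon lie in the transitive set $\{v_i,v_{i+1},v_{i+2}\}$, a contradiction.

\begin{claim}\label{circle}
$G$ is isomorphic to $T_n$, where $n = |V(G)|$.
\end{claim}

Each $A(v)$ is transitive, and is nonempty because $v$ lies in a pentagon. Let $f(v)$ be its first vertex, so that
\begin{equation}\label{next}
A(v) \setminus \{f(v)\} \subseteq A(f(v)).
\end{equation}
Equality would make $\{v,f(v)\}$ homogeneous, so $|A(f(v))| \ge |A(v)|$.

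Let $w_1, \dots, w_m$ be a cycle of the map $f$, so that $m \ge 2$ and $f(w_i) = w_{i+1}$ with indices modulo $m$. By \eqref{next}, a successor of $w_i$ other than $w_{i+1}$ is also a successor of $w_{i+1}$. This has two consequences. First, the cycle is a homogeneous set, so $m = n$. Second, the predecessors of each $w_j$ form an interval of the cycle ending at $w_{j-1}$. Finally, $|A(w_i)|$ never decreases around the cycle, so it is constant. Thus $n$ is odd and each of these intervals has $(n-1)/2$ vertices, which describes $T_n$.
\end{proof}

\section{Examples}\label{examples}

All vertices of $T_n$ have the same number of successors, so the covering order of $T_n$ is an antichain of size $n$.

In contrast, consider the tournament $P_n$ from \cite{Liu}, with $n \ge 3$. It arises from the transitive tournament on $v_1, \dots, v_n$ by reversing each edge $v_i \ra v_{i+1}$. Its cyclic triangles are the triples of consecutive vertices, so $v_i \succ v_j$ exactly when $j \ge i+3$. The three residue classes of indices modulo $3$ are chains.

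To see why primeness matters, take a cyclic triangle $C$ and two more vertices with $y \ra z$ and $z \Ra C \Ra y$. This tournament is neither $T_5$ nor $U_5$, yet its five vertices form an antichain. Proposition~\ref{key} below excludes this configuration from prime tournaments that are $T_5$-free and $U_5$-free.

\section{Preliminaries}\label{prelim}

The covering order is standard in voting theory \cite{Miller}, and so is its description by cyclic triangles (see \cite{Moon}).

\begin{prop}\label{cover}
Two distinct vertices are incomparable in the covering order if and only if some cyclic triangle contains both.
\end{prop}

\begin{proof}
Say $u \ra v$. Then $v \in A(u) \setminus A(v)$, so the two are incomparable if and only if there is a vertex $w \in A(v) \setminus A(u)$. As $u \notin A(v)$, this says precisely that $v \ra w \ra u$.
\end{proof}

We use the following classical theorem; a very short proof is given in \cite{Perles}.

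\begin{thm}[Dilworth \cite{Dilworth}]\label{dilworth}
A finite partially ordered set with no antichain of size $k+1$ can be partitioned into $k$ chains, some of which may be empty.
\end{thm}

For an edge $y \ra z$, let
\[
S(y,z) = \{x : z \ra x \ra y\}
\]
be the set of vertices that complete it to a cyclic triangle. The next proposition is the key to the proof. It uses the familiar fact that a vertex mixed on a strongly connected set forms a cyclic triangle with one of its edges. The same fact drives an algorithm of Kim, reported in \cite{SX}, which finds Liu's partition once it is known to exist.

\begin{prop}\label{key}
Let $G$ be prime, $T_5$-free, and $U_5$-free. Then for every edge $y \ra z$, the set $S(y,z)$ is a chain in the covering order.
\end{prop}

\begin{proof}
Write $S = S(y,z)$. Since $G$ has no pentagon, Proposition~\ref{five} says that a cyclic triangle with two vertices in $S$ lies entirely in $S$.

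Suppose $S$ is not a chain. By Proposition~\ref{cover}, $S$ then includes a cyclic triangle. Extend it to a maximal strongly connected set $K \subseteq S$. As $G$ is prime and $y \notin K$, some vertex $w$ is mixed on $K$. By strong connectivity, $K$ has an edge $x \ra x'$ from a successor of $w$ to a predecessor of $w$. Then $\{x,x',w\}$ is a cyclic triangle, so $w \in S$. But $K \cup \{w\}$ is strongly connected, contrary to the maximality of $K$.
\end{proof}

\section{Proof of theorem}\label{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Step~\ref{easy} shows that (b) implies (a), and the other two steps give the converse.

\begin{step}\label{easy}
Excluding $U_5$
\end{step}

In $U_5$, the sets $\{v_1,v_3,v_4\}$, $\{v_1,v_3,v_5\}$, and $\{v_2,v_4,v_5\}$ are cyclic triangles. The first is $A(v_2)$, while the successors of any vertex of $T_n$ form a transitive set. So $T_n$ is $U_5$-free. If $G$ has a partition as in (b), then every cyclic triangle has one vertex in each part. In a copy of $U_5$, the first two triangles would put $v_4$ and $v_5$ in the same part, which the third forbids.

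\begin{step}
Bounding the antichains
\end{step}

Now let $G$ be prime and $U_5$-free. If $G$ contains $T_5$, then (b) holds by Theorem~\ref{T5}, so assume that $G$ is $T_5$-free. Suppose the covering order has an antichain of size four. One of its four vertices has two successors among the other three, so it includes vertices $a$, $b$, $c$ with $a \ra b \ra c$ and $a \ra c$. By Proposition~\ref{cover} there is a vertex $w$ with $c \ra w \ra a$, and $w \neq b$ since $b \ra c$.
\begin{itemize}
\item If $b \ra w$, then the incomparable vertices $b$ and $c$ both lie in $S(w,a)$.
\item If $w \ra b$, then the incomparable vertices $a$ and $b$ both lie in $S(c,w)$.
\end{itemize}
Either case contradicts Proposition~\ref{key}.

\begin{step}
Obtaining the partition
\end{step}

By Theorem~\ref{dilworth}, $V(G)$ can be partitioned into three chains $X$, $Y$, $Z$. A cyclic triangle is an antichain by Proposition~\ref{cover}, so it does not fit in the union of two chains. Hence $X \cup Y$, $Y \cup Z$, and $Z \cup X$ are transitive.
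\end{proof}

\end{document}
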